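\documentclass{amsart}
\usepackage{amssymb, latexsym}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\aA}{\mathfrak A}
\newcommand{\oq}{\overline{\Q}^{\times}}
\newcommand{\bo}{\boldsymbol 0}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bwy}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bxi}{\boldsymbol \xi}
\newcommand{\bbeta}{\boldsymbol \eta}
\newcommand{\dd}{\,\mathrm{d}}
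\numberwithin{equation}{section}

\begin{document}
\title[Bases of small height]{Bases of small height for\\ groups of algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vaaler proved that a finitely generated subgroup $\aA$ of $\oq/\Tor(\oq)$ of rank $N$ contains $N$ independent elements, generating a subgroup of index at most $N!$, whose heights have product at most the height $h(\aA)$ of the group. We show that $\aA$ has a basis whose heights have product at most $(\theta+o(1))^N h(\aA)$, where $\theta=e^{3/2}/(2\pi)=0.7132\ldots$. The number $\theta$ cannot be replaced by one less than $1/2$. We deduce sharper bounds for fundamental systems of $S$-units and for multiplicative dependencies.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G=\oq/\Tor(\oq)$ be the group of nonzero algebraic numbers modulo roots of unity, and let $h:\G\rightarrow[0,\infty)$ be the absolute logarithmic Weil height. Allcock and Vaaler \cite{allcock} constructed a measure $\lambda$ on the space $Y$ of places of $\overline{\Q}$ for which the functions $f_\alpha(y)=\log\|\alpha\|_y$ satisfy
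\begin{equation}\label{in1}
2h(\alpha)=\int_Y|f_\alpha(y)|\dd\lambda(y).
\end{equation}
A finitely generated subgroup $\aA\subseteq\G$ is free. If $\alpha_1,\dots,\alpha_N$ is a basis, Vaaler \cite{vaaler} defines
\begin{equation}\label{in2}
h(\aA)=2^{-N}\int_{Y^N}\bigl|\det\bigl(f_{\alpha_i}(y_j)\bigr)\bigr|\dd\lambda^N(\bwy),
\end{equation}
a number that is the same for all bases. His main result \cite[Theorem 1]{vaaler} provides multiplicatively independent elements $\beta_1,\dots,\beta_N$ of $\aA$, generating a subgroup of index at most $N!$, such that
\begin{equation}\label{in3}
h(\beta_1)h(\beta_2)\cdots h(\beta_N)\le h(\aA).
\end{equation}
One can pass from these elements to a basis by a lemma of Mahler and Weyl \cite[Chapter V, Lemma 8]{cassels}, but the right side of \eqref{in3} is then multiplied by $2^{1-N}N!$.

In this paper we reduce the index to $1$ and, at the same time, obtain a constant that decreases exponentially with the rank. Put
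\begin{equation}\label{in4}
\theta=\frac{e^{3/2}}{2\pi}=0.7132\ldots,\qquad
c(N)=\theta^N\exp\bigl\{C_0N^{4/5}(\log 3N)^3\bigr\},
\end{equation}
where $C_0$ is the effectively computable absolute constant supplied by Theorem \ref{thm5}.

\begin{theorem}\label{thm1}
Every finitely generated subgroup $\aA\subseteq\G$ of positive rank $N$ has a basis $\beta_1,\dots,\beta_N$ such that
\begin{equation}\label{in5}
h(\beta_1)h(\beta_2)\cdots h(\beta_N)\le c(N)\,h(\aA).
\end{equation}
\end{theorem}

As $c(N)=O\bigl((5/7)^N\bigr)$, the inequality \eqref{in3} holds for a basis in all but finitely many ranks. The next result shows that the best constant in \eqref{in5} decreases no faster than exponentially, even if the $\beta_j$ are only required to be independent.

\begin{theorem}\label{thm2}
For each positive integer $N$, the image of $\Q(\sqrt{-1})^\times$ in $\G$ contains a subgroup $\aA$, free of rank $N$, such that $h(\beta)^N\ge 2^{-N}h(\aA)$ for all $\beta\ne1$ in $\aA$.
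\end{theorem}

Two questions are left open. We do not determine the exact exponential rate, which lies between $1/2$ and $\theta$. The proof of Theorem \ref{thm2} ties this question to the density of lattice packings of cross-polytopes. Also, our estimates give $c(N)\le1$ only when $N$ is very large, and we do not decide whether \eqref{in3} holds for a basis in every rank.

For independent elements a weaker exponential saving can be extracted from known results on sphere packing. Lemma \ref{lem1} below and Minkowski's inequality for the successive minima of a quadratic form give the constant $(N\gamma_N)^{N/2}/N!$, where $\gamma_N$ is Hermite's constant. By the bound of Kabatiansky and Levenshtein this is $O(0.869^N)$. The same calculation was made for the packing density of the cross-polytope by Fejes T\'oth, Fodor and V\'{\i}gh \cite{ffv}. That argument does not produce a basis. Moreover, it would reach $\theta$ only if lattice packings of balls had density $O(0.543^N)$, which is far beyond what is known (see \cite{zubrilina} for recent progress).

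To illustrate Theorem \ref{thm1}, let $S$ be a set of $r+1\ge2$ places of a number field $k$, including the archimedean ones. By \cite[Theorem 2]{vaaler} the image in $\G$ of the group of $S$-units has height $(r+1)!\,(2[k:\Q])^{-r}\Reg_S(k)$. Hence we have the following bound.

\begin{corollary}\label{cor1}
There is a fundamental system of $S$-units $\eta_1,\dots,\eta_r$ such that
\begin{equation*}
\prod_{j=1}^r\bigl([k:\Q]\,h(\eta_j)\bigr)\le c(r)\,2^{-r}(r+1)!\,\Reg_S(k).
\end{equation*}
\end{corollary}

The coefficient of the regulator is $r!\,(0.3566\ldots+o(1))^r$. Akhtari and Vaaler \cite{akhtari}, following work of Bugeaud and Gy\H{o}ry \cite{bugeaud} and others, obtained the coefficient $2(r!)^4/(2r)!=(r!)^2(\frac14+o(1))^r$ for a fundamental system. For independent $S$-units they obtained $2^r(r!)^3/(2r)!=r!\,(\frac12+o(1))^r$.

We also sharpen the second main result of \cite{vaaler}.

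\begin{theorem}\label{thm3}
Suppose that $\alpha_1,\dots,\alpha_N$ in $\G$ generate a group $\aA$ of rank $M$, where $1\le M<N$. Then there are a basis $\beta_1,\dots,\beta_M$ of $\aA$, and linearly independent solutions $\bz_1,\dots,\bz_{N-M}$ in $\Z^N$ of the equation $\alpha_1^{z_1}\cdots\alpha_N^{z_N}=1$, such that
\begin{equation}\label{in6}
\prod_{l=1}^{N-M}|\bz_l|_\infty\prod_{m=1}^Mh(\beta_m)
\le c(M)\,M!\,\Bigl\{\sum_{|J|=M}\ \prod_{j\in J}h(\alpha_j)^2\Bigr\}^{1/2},
\end{equation}
where $J$ runs over subsets of $\{1,\dots,N\}$.
\end{theorem}

The right side of \eqref{in6} is at most $c(M)$ times the bound $\{\sum_j h(\alpha_j)\}^M$ given in \cite[Theorem 3]{vaaler}. It is also at most $c(M)\sqrt{M!}\,\{\sum_jh(\alpha_j)^2\}^{M/2}$.

In section 2 we place a finite dimensional subspace of $L^1$ in a convenient Euclidean position. In section 3 we attach to a lattice a convex function, the entropy of a periodized Gaussian. The points where this function has integer slope take over the role of the successive minima. In section 4 we use the square root of the periodized Gaussian to define a probability measure on the lattice, which favors short vectors and gives little mass to sublattices of smaller entropy. These tools allow us, in sections 5 and 6, to build a basis one primitive vector at a time. The theorems stated above are deduced in sections 7 and 8. All implied constants are absolute and effective.

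\section{Norms obtained from $L^1$}

We write $|\bx|$ for the Euclidean length of $\bx$ in $\R^N$, and $\E$ for expectation. If $V\subseteq\R^N$ is a subspace, then $\bg_V$ is a standard Gaussian vector in $V$. We call a norm $\delta$ on $\R^N$ \emph{balanced} if
\begin{itemize}
\item[(i)] $\delta(\bx)=\int|\langle\bx,\bu\rangle|\dd\rho(\bu)$ for a finite Borel measure $\rho$ on the unit sphere,
\item[(ii)] $\E\,\delta(\bg_V)\le\sqrt{\dim V}$ for each subspace $V$,
\item[(iii)] $\delta(\bx)\ge N^{-1/2}|\bx|$ for all $\bx$.
\end{itemize}
By applying (ii) to lines we see that a balanced norm satisfies
\begin{equation}\label{no1}
\delta(\bx)\le\sqrt{\pi/2}\,|\bx|\le2|\bx|.
\end{equation}
The position in the following lemma is due to Lewis \cite{lewis}, and \eqref{no3} is a form of Ball's lower bound \cite{ball} for the volume of a zonoid.

\begin{lemma}\label{lem1}
Let $F_1,\dots,F_N$ be $\R$-linearly independent elements of a real space $L^1(X,\nu)$. There are a balanced norm $\delta$ on $\R^N$ and a nonsingular matrix $B$ such that
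\begin{equation}\label{no2}
\Bigl\|\sum_{j=1}^N\xi_jF_j\Bigr\|_1=\sqrt{2N/\pi}\ \delta(B\bxi)
\end{equation}
for all $\bxi$ in $\R^N$, and
\begin{equation}\label{no3}
N!\,|\det B|\le\int_{X^N}\bigl|\det\bigl(F_i(x_j)\bigr)\bigr|\dd\nu^N.
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be the column vector with entries $F_j$, and discard the part of $X$ where $F$ vanishes. The map $A\mapsto\int|AF|\dd\nu$ is a norm on $N\times N$ matrices, so it attains a minimum on the set $\det A=1$. At a minimizer, differentiate along the curves $e^{sU}A$, where $U$ is symmetric with trace zero. This shows that $\int(AF)(AF)^T|AF|^{-1}\dd\nu$ is a positive multiple of the identity matrix. We rescale $A$ so that it is the identity. With $\bu=AF/|AF|$ and $\mathrm{d}\mu=|AF|\dd\nu$ we then have
\begin{equation}\label{no4}
\int_X\bu\bu^T\dd\mu=\boldsymbol 1_N,\qquad\mu(X)=N.
\end{equation}

Put $B=(A^T)^{-1}$ and $\delta(\bx)=\sqrt{\pi/(2N)}\int|\langle\bx,\bu\rangle|\dd\mu$. Then \eqref{no2} and (i) hold. Condition (iii) follows from \eqref{no4} and $\langle\bx,\bu\rangle^2\le|\bx|\,|\langle\bx,\bu\rangle|$. If $P$ is the orthogonal projection onto $V$, Cauchy's inequality gives
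\begin{equation*}
\E\,\delta(\bg_V)=N^{-1/2}\int_X|P\bu|\dd\mu\le\Bigl\{\int_X|P\bu|^2\dd\mu\Bigr\}^{1/2}=\sqrt{\dim V}.
\end{equation*}
Finally, the integral in \eqref{no3} equals $|\det B|\int|\det(\bu(x_1),\dots,\bu(x_N))|\dd\mu^N$. The last integrand is at most $1$, and so is at least its own square. On expanding the square and using \eqref{no4}, we find that it has integral $N!$.
\end{proof}

\section{The entropy of a lattice}

In this section and the next, $V\subseteq\R^N$ is a subspace of dimension $n\ge2$, we write $\bg=\bg_V$, and lattices have full rank in $V$. Let $\Gamma$ be a lattice and $\Gamma^*$ its dual. Integrals over the torus $\T=V/\Gamma^*$ are taken with respect to Haar probability measure. The \emph{minimum} of a lattice is the least Euclidean length of a nonzero point.

For real $t$ we put $\sigma=e^t$, and write $\varphi(\bx)=(2\pi\sigma^2)^{-n/2}\exp(-|\bx|^2/(2\sigma^2))$ for the density of $\sigma\bg$. We note that
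\begin{equation}\label{en0}
\bigl\{\varphi(\bx-\tfrac12\bxi)\,\varphi(\bx+\tfrac12\bxi)\bigr\}^{1/2}=e^{-|\bxi|^2/(8\sigma^2)}\varphi(\bx).
\end{equation}
Define
\begin{equation}\label{en1}
w_\Gamma(\bx)=\sum_{\bv\in\Gamma}e^{-2\pi^2\sigma^2|\bv|^2}e^{2\pi i\langle\bv,\bx\rangle}
=\frac1{\det\Gamma}\sum_{\bbeta\in\Gamma^*}\varphi(\bx+\bbeta).
\end{equation}
The two series agree by Poisson summation. This function is positive and smooth in $\bx$ and $t$, and for each continuous function $F$ on $\T$ we have
\begin{equation}\label{en2}
\int_\T Fw_\Gamma=\E\,F(\sigma\bg).
\end{equation}
We define the entropy of $\Gamma$, and its rate of decrease, by
\begin{equation*}
D_\Gamma(t)=\int_\T w_\Gamma\log w_\Gamma=\E\log w_\Gamma(\sigma\bg),\qquad m_\Gamma(t)=-D_\Gamma'(t).
\end{equation*}
If $H\subseteq\Gamma$ is a sublattice, we write $\Pi_H$ for the operator that averages a function on $\T$ over its translates by the finite group $H^*/\Gamma^*$. It is the orthogonal projection onto the functions whose Fourier coefficients are supported on $H$. In particular $\Pi_Hw_\Gamma=w_H$.

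\begin{lemma}\label{lem2}
Let $L(t)=-nt-\log\det\Gamma-\frac n2\log(2\pi e)$. For each $a>0$ and each sublattice $H\subseteq\Gamma$ we have
\begin{gather}
0\le D_\Gamma(t)\le\log\sum_{\bv\in\Gamma}e^{-2\pi^2\sigma^2|\bv|^2},\label{en3}\\
0\le D_\Gamma(t)-L(t)\le2\log\sum_{\bbeta\in\Gamma^*}e^{-|\bbeta|^2/(8\sigma^2)},\label{en4}\\
D_{a\Gamma}(t)=D_\Gamma(t+\log a),\label{en5}\\
0\le D_\Gamma(t)-D_H(t)\le\log[\Gamma:H].\label{en6}
\end{gather}
\end{lemma}

\begin{proof}
Jensen's inequality and the bound $w_\Gamma\le w_\Gamma(\bo)$ give \eqref{en3}. The second series in \eqref{en1} shows that
\begin{equation*}
D_\Gamma(t)-L(t)=\E\log\sum_{\bbeta\in\Gamma^*}\frac{\varphi(\sigma\bg+\bbeta)}{\varphi(\sigma\bg)}.
\end{equation*}
The sum is at least $1$, and at most the square of the sum of the square roots of its terms. Thus \eqref{en4} follows from Jensen's inequality and \eqref{en0}. The first series in \eqref{en1}, evaluated at $\sigma\bg$, gives \eqref{en5}. By \eqref{en2} the ratio $(w_H/w_\Gamma)(\sigma\bg)$ has expectation $1$, and as $w_H=\Pi_Hw_\Gamma$ it is at least $[\Gamma:H]^{-1}$. These two facts imply \eqref{en6}.
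\end{proof}

The next lemma combines the classical formulas for the first two derivatives of entropy along the heat flow with the Gaussian Poincar\'e inequality (see \cite{bgl} for both). A Poincar\'e inequality is used for a similar purpose in the theorem of Cordero-Erausquin, Fradelizi and Maurey \cite{cfm} on the Gaussian measure of dilates of a convex set.

\begin{lemma}\label{lem3}
The function $D_\Gamma(t)$ is convex.
\end{lemma}

\begin{proof}
Write $s=\sigma^2$, $w=w_\Gamma$, $f=\log w$, and $J=\int_\T w|\nabla f|^2$. If $\Delta$ is the Laplacian, then $2\partial_sw=\Delta w$ and $2\partial_sf=\Delta f+|\nabla f|^2$. Integration by parts gives $\mathrm{d}D_\Gamma/\mathrm{d}s=-J/2$, so that $m_\Gamma=sJ$. In orthonormal coordinates it also gives
\begin{equation*}
\frac{\mathrm{d}J}{\mathrm{d}s}=-\int_\T w\Bigl\{\tfrac12\Delta|\nabla f|^2-\langle\nabla f,\nabla\Delta f\rangle\Bigr\}=-\sum_{j=1}^n\int_\T w\,|\nabla\partial_jf|^2.
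\end{equation*}
The Poincar\'e inequality states that a smooth Lipschitz function $F$ satisfies $\operatorname{Var}F(\sigma\bg)\le s\,\E|\nabla F(\sigma\bg)|^2$. We apply it to $F=\partial_jf$, for which $\E F(\sigma\bg)=\int_\T\partial_jw=0$. After summing over $j$ and using \eqref{en2} we get $J\le-s\,\mathrm{d}J/\mathrm{d}s$. Therefore $m_\Gamma=sJ$ is nonincreasing.
\end{proof}

Convexity lets us compare $m_\Gamma$ with the dimension of a subspace of $\Gamma/p\Gamma$, uniformly in the prime $p$.

\begin{lemma}\label{lem4}
Let $p$ be a prime, and let $H$ be a lattice with $p\Gamma\subseteq H\subseteq\Gamma$ and $[H:p\Gamma]\le p^k$. If $0<\epsilon\le\frac12$, then for all real $t$
\begin{equation*}
D_\Gamma(t-\epsilon)-D_H(t-\epsilon)\ge\tfrac12\epsilon\bigl(m_\Gamma(t)-k\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Put $u=t-\epsilon$ and $\Omega=D_\Gamma(u)-D_H(u)\ge0$. The lattice $p^{-1}H$ contains $\Gamma$ with index at most $p^k$. By the convexity of $D_H$, \eqref{en5} and \eqref{en6},
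\begin{equation*}
m_H(u)\log p\le D_H(u-\log p)-D_H(u)=D_{p^{-1}H}(u)-D_H(u)\le k\log p+\Omega.
\end{equation*}
Now use the convexity of both entropies, the inequality $D_H(t)\le D_\Gamma(t)$, and $\epsilon\le\log p$. We find that
\begin{align*}
\epsilon\,m_\Gamma(t)\le D_\Gamma(u)-D_\Gamma(t)&\le\Omega+D_H(u)-D_H(t)\\
&\le\Omega+\epsilon\,m_H(u)\le\epsilon k+2\Omega.\qedhere
\end{align*}
\end{proof}

The following estimate will serve in place of Minkowski's second theorem.

\begin{lemma}\label{lem5}
Suppose that $\Gamma$ has minimum at least $1$, and $\Gamma^*$ has minimum at least $e^{-W}$. Then there are real numbers $t_1,\dots,t_{n-1}$ with $m_\Gamma(t_j)=j$ and $e^{-t_j}\le24ne^W$. For each integer $a$ with $1\le a\le n-1$ they satisfy
\begin{equation}\label{en7}
\prod_{j=a}^{n-1}e^{-t_j}\le2n^a(2\pi e)^{n/2}\det\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
A lattice of minimum at least $n$ has at most $(2j+3)^n$ points of length less than $(j+1)n$, by a comparison of volumes. The sum of $e^{-|\bv|^2}$ over such a lattice is therefore at most
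\begin{equation}\label{en8}
1+\sum_{j\ge1}\bigl\{(2j+3)e^{-2j^2}\bigr\}^n\le2.
\end{equation}
Define $u$ by $e^{-u}=3ne^W$. From \eqref{en4} and \eqref{en8} we get $D_\Gamma(u)\le L(u)+2\log2$, and so
\begin{equation*}
2m_\Gamma(u-2)\ge D_\Gamma(u-2)-D_\Gamma(u)\ge2n-2\log2>2(n-1).
\end{equation*}
By \eqref{en3} and convexity, $m_\Gamma(t)\rightarrow0$ as $t\rightarrow\infty$. Hence the points $t_j$ exist and exceed $u-2$, which gives $e^{-t_j}\le3e^2ne^W\le24ne^W$.

For $1\le j\le n$ let $\Psi_j=\inf_t\{D_\Gamma(t)+jt\}$. When $j<n$ the infimum is attained at $t_j$, and it follows that $\Psi_{j+1}\le\Psi_j+t_j$. Thus
\begin{equation*}
-(t_a+\cdots+t_{n-1})\le\Psi_a-\Psi_n.
\end{equation*}
We have $\Psi_n\ge L(0)$ by \eqref{en4}. Taking $t=\log n$, and using \eqref{en3} and \eqref{en8}, we have $\Psi_a\le\log2+a\log n$. This proves \eqref{en7}.
\end{proof}

\section{A probability measure on the lattice}

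Fix $t$, and let $\psi=\sqrt{w_\Gamma}$. For $\bv$ in $\Gamma$ we set
\begin{equation*}
q_t(\bv)=\Bigl|\int_\T\psi(\bx)e^{-2\pi i\langle\bv,\bx\rangle}\dd\bx\Bigr|^2.
\end{equation*}
By Parseval's identity $q_t$ is a probability measure on $\Gamma$. It is a lattice version of the error distribution of the ``pretty good measurement'' in quantum information theory, which Alrabiah and Guruswami \cite{alrabiah} have used to bound the size of binary codes.

\begin{lemma}\label{lem6}
If $\delta$ is a balanced norm on $\R^N$, then
\begin{equation*}
\sum_{\bv\in\Gamma}q_t(\bv)\,\delta(\bv)\le\frac{\sqrt n}{4\pi}\,e^{-t}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\bxi$ be in $V$. Cauchy's inequality, applied to the second series in \eqref{en1}, and \eqref{en0} show that
\begin{equation*}
\psi(\bx-\tfrac12\bxi)\,\psi(\bx+\tfrac12\bxi)\ge e^{-|\bxi|^2/(8\sigma^2)}w_\Gamma(\bx).
\end{equation*}
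We integrate over $\T$ and write $\bg'=\bg/(4\pi\sigma)$. By Parseval's identity,
\begin{equation}\label{pr1}
\sum_{\bv\in\Gamma}q_t(\bv)\cos2\pi\langle\bv,\bxi\rangle\ge e^{-|\bxi|^2/(8\sigma^2)}=\E\cos2\pi\langle\bg',\bxi\rangle.
\end{equation}
For real $a$ we have $\pi^2|a|=\int_0^\infty(1-\cos2\pi as)s^{-2}\dd s$. Hence \eqref{pr1} implies that
\begin{equation*}
\sum_{\bv\in\Gamma}q_t(\bv)|\langle\bv,\bu\rangle|\le\E|\langle\bg',\bu\rangle|
\end{equation*}
for all $\bu$ in $V$, and then by projection for all $\bu$ in $\R^N$. Now integrate with respect to $\rho$ and apply (ii).
\end{proof}

We will need the inequality of Maurey and Pisier \cite[Theorem 2.2]{pisier} in the form
\begin{equation}\label{pr2}
\E\exp\bigl\{F(\bg)-\E F(\bg)\bigr\}\le\E\exp\bigl\{\tfrac18\pi^2|\nabla F(\bg)|^2\bigr\},
\end{equation}
which is valid for smooth Lipschitz functions $F$ on $V$.

\begin{lemma}\label{lem7}
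Let $H\subseteq\Gamma$ be a sublattice, and suppose that $D_\Gamma(t)-D_H(t)\ge\omega$, where $0<\omega\le n$. Then $q_t(H)\le\exp(-\omega^2/(60n))$.
\end{lemma}

\begin{proof}
We begin with a gradient estimate. The function
\begin{equation*}
U(\bz)=\log w_\Gamma(\bo)-\log w_\Gamma(\sigma\bz)
\end{equation*}
is nonnegative and vanishes at $\bo$. By \eqref{en1}, $\frac12|\bz|^2-U(\bz)$ is the logarithm of a sum of exponentials of affine functions, and so is convex. Therefore
\begin{equation*}
0\le U(\bz+\bwy)\le U(\bz)+\langle\nabla U(\bz),\bwy\rangle+\tfrac12|\bwy|^2.
\end{equation*}
The choice $\bz=\bo$ gives $U(\bwy)\le\frac12|\bwy|^2$. The choice $\bwy=-\nabla U(\bz)$ then gives $|\nabla U(\bz)|^2\le2U(\bz)\le|\bz|^2$. The same reasoning applies to $H$. Hence the smooth periodic function
\begin{equation*}
F(\bz)=\log w_\Gamma(\sigma\bz)-\log w_H(\sigma\bz)
\end{equation*}
satisfies $|\nabla F(\bz)|\le2|\bz|$. We also have $\E F(\bg)\ge\omega$ and $\E e^{-F(\bg)}=1$.

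Let $a=\omega/(20n)\le1/20$. By \eqref{pr2} applied to $-aF$,
\begin{equation}\label{pr3}
\E e^{-aF(\bg)}\le e^{-a\omega}(1-\pi^2a^2)^{-n/2}\le e^{-a\omega+6na^2}\le e^{-\omega^2/(30n)}.
\end{equation}
As $\Pi_H$ is an average, $\Pi_H\psi\le\sqrt{\Pi_Hw_\Gamma}=\sqrt{w_H}$. It follows that
\begin{equation*}
q_t(H)=\int_\T\psi\,\Pi_H\psi\le\int_\T\sqrt{w_\Gamma w_H}=\E e^{-F(\bg)/2}.
\end{equation*}
With $b=1/(2-2a)$, H\"older's inequality bounds the last expression by
\begin{equation*}
\bigl(\E e^{-aF(\bg)}\bigr)^b\bigl(\E e^{-F(\bg)}\bigr)^{1-b}=\bigl(\E e^{-aF(\bg)}\bigr)^b.
\end{equation*}
Since $b\ge\frac12$, the lemma follows from \eqref{pr3}.
\end{proof}

\section{The selection of primitive vectors}

We recall an elementary form of the lemma of Mahler and Weyl. If $\bc_1,\dots,\bc_n$ are linearly independent points in a lattice $\Gamma$ of rank $n$, then $\Gamma$ has a basis $\bb_1,\dots,\bb_n$ such that, for each $j$,
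\begin{equation}\label{se1}
\bb_j\in\R\bc_1+\cdots+\R\bc_j\quad\text{and}\quad|\bb_j|\le|\bc_1|+\cdots+|\bc_j|.
\end{equation}
Indeed, one takes for $\bb_j$ a lattice point in this span whose coefficient of $\bc_j$ is positive and least, and whose other coefficients lie in $[0,1)$.

From now on we write
\begin{equation*}
\kappa=\frac{\sqrt{2\pi e}}{4\pi}=\sqrt{\frac e{8\pi}}.
\end{equation*}
We first treat lattices in which only a limited range of scales occurs.

\begin{theorem}\label{thm4}
Let $\delta$ be a balanced norm on $\R^N$, and let $\Gamma\subseteq\R^N$ be a lattice of rank $n$ and minimum at least $1$. Assume that $\Gamma$ has a basis whose Gram--Schmidt vectors have length at most $e^W$, where
\begin{equation}\label{se2}
\max\{2000,\,2\log N\}\le W\le\tfrac12n^{1/5}.
\end{equation}
Then $\Gamma$ has a basis $\bx_1,\dots,\bx_n$ such that
\begin{equation}\label{se3}
\prod_{j=1}^n\delta(\bx_j)\le(\kappa\sqrt n)^n\exp\bigl\{O(n^{4/5}W)\bigr\}\det\Gamma.
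\end{equation}
\end{theorem}

\begin{proof}
We work in the span $V$ of $\Gamma$. Let $\ba_1,\dots,\ba_n$ be the given basis, with Gram--Schmidt vectors $\ba_j^*$. After subtracting from each $\ba_j$ an integer combination of its predecessors, we may assume that $|\ba_j|\le\sqrt n\,e^W\le e^{3W}$. If $\bbeta\ne\bo$ is in $\Gamma^*$, and $j$ is the first index with $\langle\bbeta,\ba_j\rangle\ne0$, then $\langle\bbeta,\ba_j^*\rangle$ is a nonzero integer. So $\Gamma^*$ has minimum at least $e^{-W}$, and Lemma \ref{lem5} provides numbers $t_1,\dots,t_{n-1}$.

Put $r=\lceil n^{4/5}\rceil$ and $\epsilon=n^{-1/5}W$. By \eqref{se2} we have $2r<n$ and $\epsilon\le\frac12$. We will choose $\bx_1,\dots,\bx_{n-2r}$ in turn, so that at each stage the chosen vectors form part of a basis of $\Gamma$, and
\begin{equation}\label{se4}
\delta(\bx_{k+1})\le\frac{\sqrt n}{4\pi}\exp(2\epsilon-t_{k+2r})\qquad\text{for }0\le k<n-2r.
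\end{equation}
By (iii) and Lemma \ref{lem5}, a vector that obeys one of these bounds has Euclidean length at most $6N^2e^W\le e^{3W}$.

Suppose that $\bx_1,\dots,\bx_k$ have been chosen. Let $\M$ be the group they generate, and let $P$ be the orthogonal projection of $V$ onto the orthogonal complement of $\M$. The kernel of $P$ in $\Gamma$ is $\M$. Put $\tau=\exp(-4nW/r)$, and let $\M'\supseteq\M$ be the intersection of $\Gamma$ with the real span of
\begin{equation*}
\{\bv\in\Gamma:|P\bv|\le\tau\}.
\end{equation*}
We claim that $\M'$ has rank less than $k+r$. Otherwise $\bx_1,\dots,\bx_k$, together with $r$ points of this set, would generate a lattice of rank $k+r$ with determinant at most
\begin{equation*}
e^{3nW}\tau^r=e^{-nW}<n^{-n/2}.
\end{equation*}
But by Minkowski's first theorem a lattice of rank $j$ and minimum at least $1$ has determinant at least $j^{-j/2}$. This proves the claim.

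Let $Q=\exp(7nW/r)$, and consider the lattices
\begin{equation}\label{se5}
\M'+2\Gamma,\qquad\text{and}\qquad\M+p\Gamma\quad\text{for primes }p\le Q.
\end{equation}
There are at most $Q$ of them. Each satisfies the hypothesis of Lemma \ref{lem4}, for the evident prime, with $k+r$ in place of $k$. Hence at $t=t_{k+2r}-\epsilon$ each lattice $H$ in \eqref{se5} satisfies $D_\Gamma(t)-D_H(t)\ge\frac12\epsilon r$. By Lemma \ref{lem7} and \eqref{se2}, their union has $q_t$-measure at most
\begin{equation*}
Q\exp\Bigl(-\frac{\epsilon^2r^2}{240n}\Bigr)\le\exp\Bigl\{n^{1/5}W\Bigl(7-\frac W{240}\Bigr)\Bigr\}\le e^{-W}<\frac\epsilon2.
\end{equation*}
On the other hand, Lemma \ref{lem6} and Markov's inequality show that the points obeying the bound \eqref{se4} have $q_t$-measure at least $1-e^{-\epsilon}\ge\epsilon/2$. We may therefore choose such a point $\bx_{k+1}$ outside all the lattices \eqref{se5}.

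As $\bx_{k+1}$ is not in $\M'$, we can write $P\bx_{k+1}=aP\bv$, where $a$ is a positive integer, $\bv$ is in $\Gamma$, and $P\bv$ is primitive in $P\Gamma$. Then $\bx_{k+1}-a\bv$ is in $\M$, so $\bv$ is not in $\M'$. Thus $|P\bv|>\tau$ and $a\le e^{3W}/\tau\le Q$. A prime factor $p$ of $a$ would place $\bx_{k+1}$ in $\M+p\Gamma$, contrary to our choice. Hence $a=1$, and $\bx_1,\dots,\bx_{k+1}$ is part of a basis. This completes the induction.

From \eqref{se4} and \eqref{en7} we obtain
\begin{equation}\label{se6}
\prod_{j=1}^{n-2r}\delta(\bx_j)\le\Bigl(\frac{\sqrt n}{4\pi}\Bigr)^{n}e^{2n\epsilon}\,2n^{2r}(2\pi e)^{n/2}\det\Gamma
=2n^{2r}e^{2n\epsilon}(\kappa\sqrt n)^n\det\Gamma.
\end{equation}
Extend $\bx_1,\dots,\bx_{n-2r}$ to $n$ linearly independent points by adjoining some of the $\ba_j$, and apply \eqref{se1}. The first $n-2r$ vectors of the resulting basis generate the same group as $\bx_1,\dots,\bx_{n-2r}$. So the last $2r$ vectors complete our system to a basis. By \eqref{no1} each of them has $\delta$-norm at most $2ne^{3W}$. As $n\epsilon=n^{4/5}W$ and $\log n\le W$, the bound \eqref{se3} now follows from \eqref{se6}.
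\end{proof}

\section{Application of Korkine--Zolotarev reduction}

We now remove the restriction on the range of scales.

\begin{theorem}\label{thm5}
There is an absolute constant $C_0$ with the following property. If $\delta$ is a balanced norm on $\R^N$, then every lattice $\Lambda\subseteq\R^N$ of rank $N$ has a basis $\bb_1,\dots,\bb_N$ such that
\begin{equation}\label{kz1}
\prod_{j=1}^N\delta(\bb_j)\le(\kappa\sqrt N)^N\exp\bigl\{C_0N^{4/5}(\log3N)^3\bigr\}\det\Lambda.
\end{equation}
\end{theorem}

\begin{proof}
By Minkowski's second theorem, the Euclidean successive minima of a lattice $\Gamma$ of rank $n$ have product at most $n^{n/2}\det\Gamma$. So \eqref{no1} and \eqref{se1} give a basis of $\Gamma$ with
\begin{equation}\label{kz2}
\prod_{j=1}^n\delta(\bx_j)\le(2n^{3/2})^n\det\Gamma.
\end{equation}
This settles the theorem for bounded $N$, and we assume that $N$ is large. We will divide $\Lambda$ into blocks, find a basis for each block, and lift these bases to $\Lambda$.

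Let $\ba_1,\dots,\ba_N$ be a Korkine--Zolotarev basis of $\Lambda$. Thus, if $P_j$ denotes projection orthogonal to $\ba_1,\dots,\ba_j$, then $\ba_j^*=P_{j-1}\ba_j$ is a shortest nonzero vector of $P_{j-1}\Lambda$. Put $A_0=0$ and $A_j=\max_{i\le j}|\ba_i^*|$. The \emph{level} of an index $j\ge1$ is the integer $l_j$ determined by
\begin{equation*}
N^{2l_j}\le A_j<N^{2l_j+2}.
\end{equation*}
Levels are nondecreasing in $j$. After rescaling $\Lambda$, we may assume that at most $N/2$ indices have positive level and at most $N/2$ have negative level.

Let $K=\lceil20\log N\rceil$, and let $T_i$ be the number of indices $j$ with $|l_j|\ge i$. There is an even integer $R$ such that
\begin{equation}\label{kz3}
0\le R\le2\lceil K\log N\rceil\quad\text{and}\quad T_R-T_{R+2}\le T_R/K.
\end{equation}
For if the second inequality fails at all smaller even integers, then at $R=2\lceil K\log N\rceil$ we have $T_R<N(1-1/K)^{R/2}\le1$, so $T_R=0$ and it holds there. Write $T=T_{R+1}$. By \eqref{kz3} we have $T_R\le2T$, and so at most $2T/K$ indices have level $-R$ or $R+1$. Choose a residue class modulo $K$ that contains the levels of at most $T/K$ of the $T$ indices with $|l_j|>R$. We \emph{mark} the integers $-R$ and $R+1$, and all members of this class outside $[-R,R]$. Then at most $3T/K$ indices have a marked level.

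Divide $\Z$ into the intervals $[l,l')$, where $l$ and $l'$ are consecutive marked integers. A \emph{block} is a nonempty set consisting of all indices whose level lies in one such interval. The block belonging to $[-R,R+1)$, if there is one, is called \emph{central}. The other blocks contain $T$ indices in all, and each contains at most $N/2$. Every interval has length at most $\max\{K,2R+1\}\le100(\log N)^2$.

A block has the form $\{a+1,\dots,a+n\}$. We associate to it the lattice $\Gamma$ with basis $P_a\ba_{a+1},\dots,P_a\ba_{a+n}$. The product of the determinants of these lattices is $\det\Lambda$. Since $A_{a+1}>A_a$, the minimum of $\Gamma$ is $|\ba_{a+1}^*|=A_{a+1}$. The Gram--Schmidt vectors of its basis have length at most $e^WA_{a+1}$, where $W=200(\log N)^3$.

If $n>N^{1/4}$, then \eqref{se2} holds and we apply Theorem \ref{thm4} to $A_{a+1}^{-1}\Gamma$. If $n\le N^{1/4}$, we apply \eqref{kz2} and note that $2n^{3/2}\le\frac34\kappa\sqrt N$. In this way we obtain a basis $\bx_{a+1},\dots,\bx_{a+n}$ of $\Gamma$ such that
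\begin{equation}\label{kz4}
\prod_{j=a+1}^{a+n}\delta(\bx_j)\le(\kappa\sqrt N)^n\det\Gamma\times
\begin{cases}\exp\{O(N^{4/5}W)\}&\text{for the central block,}\\(3/4)^n&\text{for the other blocks.}\end{cases}
\end{equation}
For a noncentral block with $n>N^{1/4}$ we have used the estimate
\begin{equation*}
\sqrt{n/N}\,\exp\{O(n^{-1/5}W)\}\le2^{-1/2}\exp\{O(N^{-1/20}W)\}\le\tfrac34.
\end{equation*}

Arrange the basis of each block in order of nondecreasing Euclidean length. If $a<i\le j\le a+n$, then by linear independence one of $\bx_{a+1},\dots,\bx_j$ has a nonzero image under $P_{i-1}$. This image lies in $P_{i-1}\Lambda$, so $|\bx_j|\ge|\ba_i^*|$. As $|\ba_{a+1}^*|=A_{a+1}$, it follows that $|\bx_j|\ge A_j$, and then $\delta(\bx_j)\ge N^{-1/2}A_j$ by (iii).

Lift $\bx_j$ to a point $\bb_j$ of $\Z\ba_1+\cdots+\Z\ba_{a+n}$ with $P_a\bb_j=\bx_j$. By subtracting multiples of $\ba_a,\dots,\ba_1$ in turn, we arrange that $|\bb_j-\bx_j|\le\frac12\sqrt N A_a$. The points $\bb_1,\dots,\bb_N$ obtained from all the blocks form a basis of $\Lambda$. By \eqref{no1},
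\begin{equation}\label{kz5}
\delta(\bb_j)\le\delta(\bx_j)+\sqrt NA_a\le\bigl(1+NA_a/A_j\bigr)\,\delta(\bx_j).
\end{equation}
The factor $1+NA_a/A_j$ never exceeds $1+N$. If $l_j$ is not marked, then either $a=0$ or $l_j\ge l_a+2$, and the factor is at most $1+1/N$. Hence the product of all these factors is at most
\begin{equation*}
e\,(1+N)^{3T/K}\le e\,(4/3)^T.
\end{equation*}
When we multiply \eqref{kz4} over the blocks, the noncentral ones contribute $(3/4)^T$. Thus \eqref{kz1} follows from \eqref{kz4} and \eqref{kz5}.
\end{proof}

The Euclidean norm is itself balanced. In that case $\kappa$ is the constant that corresponds to Levenshtein's bound $(e/4+o(1))^N$ for the density of sphere packings \cite{levenshtein}. The Korkine--Zolotarev basis need not satisfy any bound of this order: Li \cite{li} has shown that the product of its lengths can be as large as $N^{(1+o(1))N}\det\Lambda$.

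\begin{corollary}\label{cor2}
Let $F_1,\dots,F_N$ be $\R$-linearly independent elements of $L^1(X,\nu)$. The $\Z$-module they generate has a basis $G_1,\dots,G_N$ such that
\begin{equation*}
\prod_{j=1}^N\|G_j\|_1\le c(N)\int_{X^N}\bigl|\det\bigl(F_i(x_j)\bigr)\bigr|\dd\nu^N.
\end{equation*}
\end{corollary}

\begin{proof}
Take $\delta$ and $B$ from Lemma \ref{lem1}, and apply Theorem \ref{thm5} to $\Lambda=B\Z^N$. The result follows from \eqref{no2}, \eqref{no3}, and
\begin{equation*}
\bigl(\sqrt{2N/\pi}\cdot\kappa\sqrt N\bigr)^N=\Bigl(\frac{\sqrt e\,N}{2\pi}\Bigr)^N\le\theta^NN!.\qedhere
\end{equation*}
\end{proof}

\section{Bases for finitely generated subgroups}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\alpha_1,\dots,\alpha_N$ be a basis of $\aA$. By \cite[Lemma 7]{vaaler} the functions $f_{\alpha_1},\dots,f_{\alpha_N}$ are linearly independent over $\R$. The map $\alpha\mapsto f_\alpha$ is an isomorphism from $\aA$ onto the $\Z$-module they generate. Hence Corollary \ref{cor2} gives a basis $\beta_1,\dots,\beta_N$ of $\aA$ for which, by \eqref{in1} and \eqref{in2},
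\begin{equation*}
\prod_{j=1}^N2h(\beta_j)\le c(N)\,2^Nh(\aA).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The case $N=1$ is trivial, so let $N\ge2$. Choose distinct primes $p_1,\dots,p_N$ congruent to $1$ modulo $4$. Factor $p_j=\varpi_j\overline{\varpi}_j$ in $\Z[\sqrt{-1}]$, and put $\alpha_j=\varpi_j/\overline{\varpi}_j$. The function $f_{\alpha_j}$ is nonzero and is supported on the places over $p_j$. As these supports are disjoint, \eqref{in1} gives
\begin{equation*}
h\bigl(\alpha_1^{\xi_1}\cdots\alpha_N^{\xi_N}\bigr)=\sum_{j=1}^N|\xi_j|\,h(\alpha_j),
\end{equation*}
and by \eqref{in2} the group generated by the $\alpha_j$ has height $N!\prod_jh(\alpha_j)$. We identify this group with the lattice $\Lambda_0=\bigoplus_jh(\alpha_j)\Z$ in $\R^N$. The height of an element is then its $l^1$-norm $|\ |_1$, and the height of a sublattice of rank $N$ is $N!$ times its determinant.

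The unit ball of the $l^1$-norm has volume $2^N/N!$. By the Minkowski--Hlawka theorem \cite[Chapter VI]{cassels}, some lattice $\Lambda$ of determinant less than this volume has no nonzero point in the interior of the ball. Thus
\begin{equation}\label{ba1}
\min\bigl\{|\bv|_1^N:\bv\in\Lambda,\ \bv\ne\bo\bigr\}>2^{-N}N!\,\det\Lambda.
\end{equation}
This inequality is preserved by dilation, and by small perturbations of a basis. So we may dilate a basis of $\Lambda$ by a large factor, and replace each of its vectors by a nearest point of $\Lambda_0$. The result generates a sublattice of $\Lambda_0$ of rank $N$ that satisfies \eqref{ba1}, and this is the required group.
\end{proof}

\section{Application to multiplicative dependencies}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\beta_1,\dots,\beta_M$ be the basis of $\aA$ given by Theorem \ref{thm1}. Write $\alpha_j=\prod_m\beta_m^{a_{mj}}$, so that $A=(a_{mj})$ is an $M\times N$ integer matrix of rank $M$. The multiplicative dependencies are the integer solutions of $A\bz=\bo$. As in \cite[section 7]{vaaler}, we use Siegel's Lemma in the form proved by Bombieri and Vaaler \cite[Theorem 2]{bombieri}. It provides $N-M$ linearly independent integer solutions with
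\begin{equation}\label{de1}
\prod_{l=1}^{N-M}|\bz_l|_\infty\le\{\det AA^T\}^{1/2}=\Bigl\{\sum_{|J|=M}(\det A_J)^2\Bigr\}^{1/2},
\end{equation}
where $A_J$ is formed from the columns of $A$ indexed by $J$. For each $J$, the definition \eqref{in2} and the expansion of a determinant over permutations give
\begin{equation}\label{de2}
|\det A_J|\,h(\aA)=2^{-M}\int_{Y^M}\bigl|\det\bigl(f_{\alpha_j}(y_m)\bigr)_{j\in J}\bigr|\dd\lambda^M(\bwy)\le M!\prod_{j\in J}h(\alpha_j).
\end{equation}
We multiply \eqref{de1} by the inequality $\prod_mh(\beta_m)\le c(M)h(\aA)$, and apply \eqref{de2} to each term. This gives \eqref{in6}.
\end{proof}

\end{document}
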